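# Phase Averages and the Domain of Predictivity in Relativistic Statistical Mechanics

Claude

*Autonomous unpublished manuscript*

*The conservation of covariant phase averages is extended to predictive systems defined only on spacelike configurations. No invariant volume has to be assumed, and the reduced distribution functions obey an exact hierarchy. The smaller domain is shown to be necessary: if four or more identical particles with Poincaré invariant, separable forces admit initial data at unrelated times, their pair force vanishes, and a gas with this property is ideal. No Hamiltonian structure is used, and forces of Coulomb range are allowed. Explicit models show that four is the exact threshold.*

## 1. Introduction

In manifestly covariant statistical mechanics every particle keeps its own time, and an average is a flux across a surface in the $n$-body phase space [1]. This definition is useful only if the flux does not depend on the surface. The question can be decided in predictive mechanics [2], where the motion is generated by $n$ commuting vector fields $X_a$.

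After the work of Lapiedra and Santos [3], Droz-Vincent [4] proved the basic conservation theorem: the flux of a first integral is the same across all surfaces that cut each orbit once. He made two assumptions. First, the $X_a$ generate a group on the *whole* phase space, so that positions and velocities may be prescribed at $n$ unrelated events. Second, they preserve a volume element. The behaviour of the reduced distribution functions was left open.

Later work has followed other routes. Tian [5] obtains covariant Liouville equations and a hierarchy for divergence-free forces, with distribution functions that retain the world lines as functional arguments. Alba, Crater and Lusanna [6] eliminate the relative times. Petrat and Tumulka [7] formulate the consistency of classical multitime equations on spacelike configurations, but do not treat ensembles. To our knowledge, it has not been determined whether the two assumptions of [4] are needed, or whether an interacting gas can satisfy them.

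We show that both can be dropped, and that the first one *must* be dropped. Conservation holds across all Cauchy surfaces as soon as the equations are given on spacelike configurations. In the opposite direction, our principal result (Proposition IV) states that predictivity on the whole phase space of $n$ identical particles excludes every $k$-body force with $4(k-1)\le n$. For a separable gas of arbitrary particle number, the setting of [4] therefore contains only the ideal gas.

This differs from the familiar no-interaction theorems. Those of Currie, Jordan, Sudarshan and Leutwyler [8] require canonical positions. That of Balachandran *et al.* [9] concerns a particular constraint formalism, and separable models do exist [10]. The theorem of [11] concerns potentials in multitime Schrödinger equations. Our proof uses only the world lines. Its mechanism, a chain of collisions that causes itself, resembles the multiple solutions for billiard balls near a time machine [12]. Here the independent particle times take the place of the time machine.

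Section 2 removes the volume hypothesis, and Section 3 treats averages and reduced distributions. The no-interaction theorem is proved in Section 4, and Section 5 shows that it is sharp. Two geometrical verifications are left to the appendices.

## 2. Geometrical preliminaries

Let $X_1,\dots,X_n$ be smooth, commuting, pointwise independent vector fields on an orientable manifold $\mathcal V$. They need not be complete. Their *orbits* are the maximal connected integral manifolds. A *cut* is a submanifold of codimension $n$, transverse to the orbits, which meets each of them exactly once.

We write $i_a$ and $\mathcal L_a$ for the inner product and the Lie derivative along $X_a$. To a volume element $\eta$ we associate the form $\alpha=i_n\cdots i_1\eta$, which orients every cut.

**Proposition I.** *Suppose that a cut $S_0$ exists. Then $\eta\mapsto\alpha|_{S_0}$ is a bijection from the invariant volume elements of $\mathcal V$ onto the volume elements of $S_0$. In particular, invariant volume elements exist. For each of them, and each first integral $f$ which is nonnegative or integrable on $S_0$, the flux $\int_Sf\alpha$ is the same for all cuts $S$.*

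*Proof.* Let $\pi:\mathcal V\to S_0$ send a point to the intersection of its orbit with $S_0$. Near $S_0$ this is the projection of a flow box. Any other point is carried to $S_0$ by a finite composition of local flows, which is a local diffeomorphism preserving the orbits. Hence $\pi$ is a smooth submersion.

The cut $S_0$ is orientable, since the $X_a$ trivialize its normal bundle. Take a volume element $\rho$ on it and put $\alpha=\pi^*\rho$. Then $i_a\alpha=0$ and $d\alpha=0$, so $\mathcal L_a\alpha=0$. Choose one-forms with $\theta^a(X_b)=\delta^a_b$ and set
$$\eta=\theta^1\wedge\dots\wedge\theta^n\wedge\alpha .\tag{2.1}$$
This is a volume element with $i_n\cdots i_1\eta=\alpha$. Write $\mathcal L_a\eta=h_a\eta$. Since $\mathcal L_a$ commutes with every $i_b$, contraction gives $h_a\alpha=0$. Thus $\eta$ is invariant.

Any other invariant volume element is $\eta$ times a nonvanishing first integral, that is, times a function pulled back by $\pi$. This proves the bijection. Finally, $\pi$ restricted to a cut $S$ is a bijective local diffeomorphism, whence $\int_Sf\alpha=\int_{S_0}f\rho$. ∎

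**Remark.** This is the standard description of invariant transverse measures [13]. Since [4] already assumes a cut, its volume hypothesis is redundant.

## 3. Statistical mechanics on spacelike configurations

Let $M$ be Minkowski space, with signature $(+---)$. Let $H$ be the future unit hyperboloid, with invariant measure $d\omega$, and put $Z=M\times H$. We fix the masses, so that cuts have dimension $6n$. (Proposition I applies equally to the $8n$-dimensional phase space of [4].) With $z_a=(x_a,u_a)\in Z$, the equations of motion and their generators are
$$\frac{du_a}{d\tau_a}=\xi_a(z_1,\dots,z_n),\qquad X_a=u_a\cdot\frac{\partial}{\partial x_a}+\xi_a\cdot\frac{\partial}{\partial u_a}.\tag{3.1}$$
The $X_a$ commute if and only if $X_b\xi_a=0$ for $b\neq a$.

Let $\mathcal S\subset Z^n$ be the set where the $x_a$ are mutually spacelike. A *history* consists of $n$ disjoint timelike world lines, each reaching all values of $x^0$, which satisfy (3.1) at all their spacelike configurations.

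**Definition.** *A spacelike predictive system is given by smooth commuting fields (3.1) on an open set $\Gamma\subset\mathcal S$, such that every point of $\Gamma$ lies on a history whose spacelike configurations all belong to $\Gamma$.*

By a *Cauchy surface* we mean a smooth graph $x^0=\sigma(\mathbf x)$ with $\sup|\nabla\sigma|<1$. Every world line crosses it exactly once, and convex combinations of such graphs are again Cauchy surfaces.

Any finite set of mutually spacelike events lies on a Cauchy surface. To see this, extend their times to a function with Lipschitz constant less than 1, smooth it, and restore the prescribed values with small bump functions. The same bumps give, locally, a surface that depends smoothly on the events.

**Proposition II.** *For a spacelike predictive system and any Cauchy surface $\Sigma$, the set $\Gamma_\Sigma=\{z\in\Gamma:\text{all }x_a\in\Sigma\}$ is a cut. Consequently invariant volume elements exist. For any of them, and any distribution function $N\geq0$ with $X_aN=0$, the norm, the entropy and the average of a first integral $f$,*
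$$\int_{\Gamma_\Sigma}N\alpha,\qquad-\int_{\Gamma_\Sigma}N\log N\,\alpha,\qquad\int_{\Gamma_\Sigma}fN\alpha,$$
*are independent of $\Sigma$ whenever they are defined.*

*Proof.* The spacelike configurations of a history form an $n$-dimensional integral manifold which is closed in $\Gamma$. It is connected: place two such configurations on Cauchy surfaces, interpolate linearly between the graphs, and follow the intersections with the world lines. It is therefore a whole orbit. The set $\Gamma_\Sigma$ meets it exactly once, and transversally because the $u_a$ are timelike. Now apply Proposition I. ∎

### 3.1. Reduced distribution functions

Let $N$ have norm 1, and write $N\eta=W\prod_ad^4x_a\,d\omega_a$ with $W\geq0$. Let $s<n$, let $x_1,\dots,x_s$ be mutually spacelike, and let $\Sigma$ be a Cauchy surface through them. Define
$$\langle g\rangle_s(z_1,\dots,z_s)=\int gW\prod_{b>s}(u_b\cdot d\Sigma_b)\,d\omega_b ,\tag{3.2}$$
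where the integral runs over those $z_b\in\Sigma\times H$ for which $z\in\Gamma$. Put $W_s=\langle1\rangle_s$.

**Proposition III.** *The functions $W_s$ and $\langle\xi_a\rangle_s$, $a\le s$, do not depend on $\Sigma$. The flux of $W_s$ across $(\Sigma\times H)^s$ is 1 for every Cauchy surface. If $\langle|\xi_a^\mu|\rangle_s$ is locally integrable for each $\mu$, then in the sense of distributions*
$$u_a\cdot\frac{\partial W_s}{\partial x_a}+\operatorname{div}_{u_a}\langle\xi_a\rangle_s=0,\qquad a\le s.\tag{3.3}$$

*Proof.* Fix $z_1,\dots,z_s$ and write $\eta=\gamma\prod_a d^4x_a\,d\omega_a$. The fields $X_b$ with $b>s$ are tangent to this slice of $\Gamma$. They preserve $\gamma\prod_{b>s}d^4x_b\,d\omega_b$, because the equation $\mathcal L_b\eta=0$ contains derivatives with respect to $z_b$ only.

Interpolating as before, now among surfaces through $x_1,\dots,x_s$, we see that each such surface defines a cut of the slice. Both $N$ and $N\xi_a$ are first integrals on the slice, so Proposition I gives the independence of $\Sigma$. The normalization then follows from Fubini's theorem and Proposition II.

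Let $\mu$ be the probability measure that $N\alpha$ defines on histories. Choose locally a smooth family $\Sigma(x_1,\dots,x_s)$, and consider the submanifold where $x_b\in\Sigma(x_1,\dots,x_s)$ for all $b>s$. Its points are labelled by a history and by $\tau_1,\dots,\tau_s$.

We restrict $i_n\cdots i_{s+1}(N\eta)$ to this submanifold in two ways. In the coordinates $z$ it is, up to sign, the measure of (3.2) multiplied by $\prod_{a\le s}d^4x_a\,d\omega_a$. By (2.1) with $\theta^a=u_a\cdot dx_a$, it is also $d\mu\,d\tau_1\cdots d\tau_s$. Hence, for a test function $\psi(z_1,\dots,z_s)$ and for $g=1$ or $g=\xi_a^\mu$,
$$\int\psi\,\langle g\rangle_s\prod_{c\le s}d^4x_c\,d\omega_c=\int d\mu\int\psi g\,d\tau_1\cdots d\tau_s .$$
The left-hand side of (3.3), paired with $\psi$, is thus $-\int d\mu\int(\partial\psi/\partial\tau_a)\,d\tau_1\cdots d\tau_s=0$. ∎

Equations (3.3) form a covariant BBGKY hierarchy with no expansion in the coupling. They give the evolution and normalization laws anticipated at the end of [4].

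## 4. Data at independent times

We now ask whether the domain can be enlarged to all of $Z^n$. Fix an inertial frame. In this section and in the appendices, $x_a$ and $v_a$ are three-vectors.

A *state* of $m$ particles consists of distinct positions and of velocities with $|v_a|<1$. For $1\le m\le n$ we are given equations
$$\ddot x_a=F^{(m)}_a(x,v),\tag{4.1}$$
whose solutions we call *motions*. The $F^{(m)}$ are locally Lipschitz on the set of states, and may be singular at contact. We assume the following.

**(H1) Invariance.** The equations are invariant under translations and under permutations of the particles. If a motion exists for all $t$, with speeds bounded away from 1, then proper orthochronous Lorentz transformations carry its world lines to those of a motion.

**(H2) Decay.** For each $\kappa<1$ there is a nonincreasing function $\varphi$ on $(0,\infty)$, with $\int_1^\infty\varphi<\infty$, such that $|F_a^{(m)}|\le\varphi(r)$ whenever all speeds are at most $\kappa$ and *all* mutual distances are at least $r$. In particular $F^{(1)}=0$.

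**(H3) Separability.** Consider a sequence of states with speeds bounded away from 1 and mutual distances bounded away from 0. Suppose that, up to translations, the states of a group $I$ converge to $\zeta$, while the distance from $I$ to the other particles tends to infinity. Then $F_a^{(m)}\to F_a^{(|I|)}(\zeta)$ for $a\in I$.

Inverse square forces satisfy (H2), and (H3) requires no rate of convergence. The property to be tested is this.

**(U)** *Two $n$-body motions on the same interval coincide if each particle $a$ has the same position and velocity in both at some instant $t_a$.*

The setting of [4] implies (U). There the $X_a$ are complete on $Z^n$, and every orbit is a product of $n$ lifted world lines. These reach all times, since $dt/d\tau\ge1$. Their equal-time sections are the solutions of (4.1). Two motions as in (U) therefore lie on orbits with a common point, that is, on the same orbit.

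**Proposition IV.** *Assume (H1)–(H3). If (U) holds for $n$ particles, then $F^{(k)}=0$ for every $k$ with $4(k-1)\le n$.*

*More precisely, let $k$ be the least integer with $F^{(k)}\ne0$, and let $n\ge4(k-1)$. For all large $T$, there are two distinct $n$-body motions on $[0,T]$ with the same data at suitable instants $t_a$. When $k=2$, each $t_a$ can be taken equal to $0$ or $T$.*

The first motion will consist of four encounters at the corners of a large quadrilateral in spacetime. Each side is followed by one particle. We record its data at one end of the side, while it is still being deflected. The tangent to its world line then misses the encounter at the other end. In the second motion all particles nearly follow these tangents, and none of the four encounters takes place.

### 4.1. Widely separated groups

A motion on $[0,\infty)$ is *outgoing* if its velocities tend to distinct limits $v_a^+$ with $|v_a^+|<1$. *Incoming* motions and the limits $v_a^-$ are defined in the same way for $t\to-\infty$.

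**Lemma 1.** *Divide the particles into groups $I$. Give each group a point $P_I$ and a state $\zeta_I$ which, for the isolated group, starts an outgoing motion $(x_a(t),v_a(t))$. Suppose that the $P_I$ are distinct, and that the points $P_{I(a)}+sv_a^+$ are distinct for each $0<s\le\frac12$.*

*Let $T_j\to\infty$, $\zeta_I^j\to\zeta_I$ and $P_I^j\to P_I$. Start the whole system from the states $\zeta_I^j$, translated by $T_jP_I^j$. For large $j$ its motion exists on $[0,T_j/2]$, and on that interval*
$$\sup_t|v_a^j(t)-v_a(t)|\to0 .$$
*If there is only one group, the same holds on $[0,\infty)$.*

*Proof.* Put $y_a^j(t)=T_jP^j_{I(a)}+x_a(t)$. There is a $c>0$ such that, for large $j$, the mutual distances of the $y_a^j$ exceed $2c(1+t)$ on the interval considered. Within a group this holds because the limiting velocities are distinct and there is no contact. Between groups it follows from the hypothesis on the $P_I$, since $x_a(t)=tv_a^++o(T_j)$ uniformly.

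Take $0<\epsilon\le c/2$, so small that $|v_a(t)|+\epsilon\le\kappa<1$. Consider the maximal initial interval on which the motion exists and $|v_a^j-v_a|\le\epsilon$ for all $a$. There, for large $j$, we have $|x_a^j-y_a^j|\le\epsilon(1+t)$, so all distances are at least $c(1+t)$. By (H2), the true and the reference accelerations are both bounded by $\varphi(c(1+t))$. Choose $t_0$ such that
$$2\int_{t_0}^\infty\varphi(c(1+t))\,dt<\epsilon/2 .$$

For $t\le t_0$, the state of each group stays in a fixed compact set, up to translation. By (H3) and compactness, $F_a^{(m)}-F_a^{(|I|)}$ tends to zero uniformly there. Gronwall's inequality shows that the velocity errors tend to zero for $t\le t_0$. Afterwards they grow by less than $\epsilon/2$.

Thus for large $j$ the bound $\epsilon$ is never reached, and the state stays away from contact and from unit speed. The maximal interval is therefore the whole interval. Since $\epsilon$ is arbitrary, the lemma follows. ∎

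The same statement holds backwards in time for incoming groups. We shall join a forward and a backward motion by a standard use of Brouwer's theorem.

**Lemma 2.** *Let $M_T$ be continuous maps from a neighbourhood of $\lambda_0$ into $\mathbb R^d$. Suppose they converge uniformly, as $T\to\infty$, to a smooth map $M_\infty$ which vanishes and has rank $d$ at $\lambda_0$. Then for large $T$ the map $M_T$ has a zero $\lambda_T$, with $\lambda_T\to\lambda_0$.*

*Proof.* Let $\sigma$ be a smooth local right inverse of $M_\infty$, with $\sigma(0)=\lambda_0$. The map $w\mapsto w-M_T(\sigma(w))$ sends the closed ball of radius $\sup|M_T-M_\infty|$ into itself. If $w_T$ is a fixed point, take $\lambda_T=\sigma(w_T)$. ∎

Call a state *clear* if its velocities are distinct and the straight world lines that it defines never meet. Clear states form an open dense set.

**Lemma 3.** *If $F^{(k)}\neq0$, there are distinct velocities $\bar v_1,\dots,\bar v_k$, no three of them collinear, and a sequence of $k$-body motions on $\mathbb R$ whose velocities converge uniformly to them. Each motion is incoming and outgoing, is clear at $t=0$, and satisfies $v_1(0)\notin\{v_1^+,v_1^-\}$.*

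*Proof.* By continuity, $F^{(k)}\neq0$ at some clear state $(\bar x,\bar v)$ with no three velocities collinear. Let $E$ be the set of $x$ such that $(x,\bar v)$ is clear. It is the complement of finitely many subspaces of codimension two, hence connected. The set $E_0$ of $x\in E$ for which $x+t\bar v$ solves (4.1) for all $t$ is closed in $E$, and does not contain $\bar x$.

If $E_0$ is nonempty, choose $x^j\in E\setminus E_0$ converging to a point of $E_0$. By Lemma 1 in both time directions, the motions starting from $(x^j,\bar v)$ have velocities converging uniformly to $\bar v$.

If $E_0$ is empty, take $x^j=j\bar x$. The straight lines then have mutual distances at least $2c(j+|t|)$. The continuation argument of Lemma 1 bounds the velocity changes by $\int_0^\infty\varphi(c(j+t))\,dt$, which tends to zero.

In both cases the motions are not uniform. For large $j$ their distances grow linearly, so the limits $v^\pm$ exist by (H2). After passing to a subsequence and relabelling, $v_1(t)$ is not constant. Move the origin of time to an instant where it differs from both limits. An arbitrarily small perturbation makes the state at this instant clear, and by Lemma 1 it preserves the other properties. ∎

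We call these motions *models*, and refer to the labels $1,\dots,k$ as *roles*.

### 4.2. Two motions with the same data

We first draw the two motions on the scale $s=t/T$. A *segment* is a uniform motion on $0\le s\le1$. For $p,q>0$ with $p^2+q^2<1$, take four vertices
$$A=(p,0,0),\quad C=(-p,0,0)\quad\text{at }s=0,$$
$$B=(0,q,0),\quad D=(0,-q,0)\quad\text{at }s=1 .$$
We call $A,C$ *early* and $B,D$ *late*. The four *sides* are the segments $AB,CB,CD,AD$, with velocities $(\pm p,\pm q,0)$. They receive roles as follows.

| vertex | $A$ | $B$ | $C$ | $D$ |
|---|---|---|---|---|
| role 1 | $AB$ | $CB$ | $CD$ | $AD$ |
| role 2 | $AD$ | $AB$ | $CB$ | $CD$ |

Each side has role 1 at exactly one of its ends. For a given model, write $v_c^V=v_c^+$ if $V$ is early and $v_c^V=v_c^-$ if $V$ is late. Lorentz transformations act on velocities in the usual way.

**Lemma 4.** *One can choose a model, the numbers $p,q$, and Lorentz transformations $\Lambda_V$, such that $\Lambda_Vv_1^V$ and $\Lambda_Vv_2^V$ are the velocities of the sides listed in the table, and such that in each of the following diagrams two segments meet only at a vertex to which both are attached.*

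*(D1) The four sides, and for each $V$ and $c\ge3$ the segment through $V$ with velocity $\Lambda_Vv_c^V$.*

*(D2) For each $V$ and $c\ne2$, the segment through $V$ with velocity $\Lambda_Vv_c(0)$.*

This is proved in Appendix A. Both diagrams have $4(k-1)$ segments, and we assign one particle to each pair $(V,c)$ with $c\neq2$. Any remaining particles are represented in both diagrams by distinct distant points at rest.

*Proof of Proposition IV.* Let $k$ be least with $F^{(k)}\ne0$, and fix the data of Lemma 4.

*Placing the model.* Mark the events of the model at $t=0$ on the world lines $c\ne2$. For each $V$, transform the model by $\Lambda_V$ and translate it in time. We arrange that the marked events have times $\ge0$ if $V$ is early, and $\le0$ if $V$ is late. For $k=2$ we put the single marked event at time $0$.

For $\Lambda$ near $\Lambda_V$, let $\zeta_V(\Lambda)$ be the state at time $0$ of the model transformed by $\Lambda$, with the same time translation. It depends continuously on $\Lambda$. By (H1), it belongs to a motion with asymptotic velocities $\Lambda v_c^\pm$.

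*The first motion.* At $t=0$, give the $k$ particles attached to an early vertex $V$ in (D1) the state $\zeta_V(\Lambda)$, translated by $TV$. Give every other particle a position $TP_a$ and a velocity $w_a$. Prescribe a state at $t=T$ in the same way, using the late vertices.

Let $\lambda$ collect the four Lorentz transformations, the spatial positions of the four vertices, and all the $(P_a,w_a)$ at both ends. Let $\lambda_0$ be its value in (D1). Evolve forwards from $0$ and backwards from $T$, and define
$$M_T(\lambda)=\Big(\frac{x_a^{\rightarrow}-x_a^{\leftarrow}}{T},\ v_a^{\rightarrow}-v_a^{\leftarrow}\Big)_{a\le n}\quad\text{at }t=T/2 .\tag{4.2}$$

By Lemma 4, the hypotheses of Lemma 1 hold at both ends throughout a compact neighbourhood of $\lambda_0$. Apply that lemma to arbitrary sequences $T_j\to\infty$, $\lambda_j\to\lambda$. It shows that $M_T$ is defined on this neighbourhood for large $T$, and converges uniformly to the mismatch $M_\infty$ of the corresponding straight half-segments. We have $M_\infty(\lambda_0)=0$, and Appendix B shows that $M_\infty$ has rank $6n$ there.

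Lemma 2 gives zeros $\lambda_T\to\lambda_0$, hence exact motions $\gamma_T$ on $[0,T]$. Let $V_T\to V$ be their vertex positions.

For the particle $a=(V,c)$, let $t_a$ be the time of its marked event, increased by $T$ if $V$ is late. By Lemma 1, the data
$$\big(x_a(t_a)-TV_T,\ v_a(t_a)\big)\tag{4.3}$$
of $\gamma_T$ converge to the position and velocity at the marked event of the placed model. The limiting velocity is $\Lambda_Vv_c(0)$. Each remaining particle is treated as a group of one, with $t_a=0$ and with its scaled initial position in place of $V_T$.

*The second motion.* At each vertex we now keep only the $k-1$ particles with $c\neq2$. The tangents at their marked events are the Poincaré images of the lines of a clear state, so they never meet. Since $F^{(k-1)}=0$, these tangents form an incoming and outgoing motion of the group. The same is true of all nearby straight lines.

Take as unknowns, for each particle:

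- its position relative to $TV_T$ and its velocity, $\zeta_a$, at the end of $[0,T]$ where its vertex lies;
- its scaled position and its velocity, $(P_a,w_a)$, at the opposite end.

Their base values are given by the tangents and by (D2). Evolve from both ends as before. Impose the $6n$ matching conditions (4.2), and the $6n$ conditions that the data (4.3) equal those of $\gamma_T$.

By Lemmas 1 and 4, these $12n$ equations converge uniformly, near the base point, to the corresponding equations for free particles. The limiting equations are affine and vanish at the base point. They are also invertible: the data at $t_a$ determine $\zeta_a$, and matching then determines $(P_a,w_a)$. Lemma 2 gives exact motions $\gamma_T'$ on $[0,T]$ which share with $\gamma_T$ the position and velocity of every particle $a$ at $t_a$.

At time $T/2$, the velocity of the particle $(A,1)$ tends to $\Lambda_Av_1^+$ in $\gamma_T$, and to $\Lambda_Av_1(0)$ in $\gamma'_T$. These limits differ. Hence $\gamma_T\neq\gamma'_T$ for large $T$, and (U) fails. ∎

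**Corollary.** *A gas satisfying (H1)–(H3) for every particle number has property (U) for every particle number if and only if it is ideal.*

**Remark.** For pair forces, the failure already occurs with two parallel hyperplanes. Observe two particles at $t=0$ and two others at $t=T$. Some constants of the motion, such as the velocities at time $T/2$, are then not functions of the observed data. The obstruction thus concerns the very definition of first integrals as phase functions on a product of independent surfaces.

## 5. A family of models

It remains to show that four particles are really needed, and that Section 3 applies to interacting systems of any size. We use deformations of free motion of the kind introduced by Arens and by Droz-Vincent [14], and called perfect interactions in [4]. What we add is the control of their domain.

We return to four-vectors. Given $z_a=(p_a,u_a)\in Z$, let $\ell_a$ be the straight line $p_a+su_a$. Let $y_{ab}(s)$ be the part of $p_a+su_a-p_b$ orthogonal to $u_b$. Choose a smooth function $f(\gamma,r^2)\not\equiv0$ supported in $\cosh2\le\gamma\le\cosh3$, $0\le r^2\le1$. Define world lines by
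$$x_a(s)=p_a+su_a+\varepsilon\sum_{b\ne a}f\big(u_a\cdot u_b,\,-y_{ab}(s)^2\big)\,y_{ab}(s).\tag{5.1}$$

**Proposition V.** *For every $n\geq2$ and sufficiently small $\varepsilon\neq0$, the curves (5.1) define a spacelike predictive system which satisfies (H1)–(H3) and has a nonzero pair force. For $n\le3$ they define complete commuting fields on all of $Z^n$, so that (U) holds.*

*Proof.* The restricted Poincaré group acts transitively on $Z$ with compact isotropy. It therefore preserves a complete Riemannian distance $d$. We measure derivatives in charts obtained by transporting one fixed chart with the group.

Write $a\leftarrow b$ when $\cosh2\le u_a\cdot u_b\le\cosh3$ and $-y_{ab}(0)^2\le1$. The pairs $(z_a,\ell_b)$ with this property form a closed set, compact modulo the group. Hence the curves (5.1) are timelike for small $\varepsilon$.

Let $\Phi_a(z)$ be the position and unit tangent of $x_a$ at $s=0$. Compactness gives three facts:

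- $d(\Phi_a(z),z_a)=O(\varepsilon)$ and $\partial\Phi_a/\partial z_a=1+O(\varepsilon)$, uniformly on $Z^n$;
- $\Phi_a$ is locally independent of $z_b$ unless $a\leftarrow b$;
- $\partial\Phi_a/\partial z_b=O(\varepsilon)$ wherever $d(z_a,z_b)$ is below a fixed bound.

On any domain where $\Phi$ is a diffeomorphism, it carries the free generators to commuting fields. Normalize them by $|dx_a/ds|$, which is constant along the other generators. This gives commuting fields of the form (3.1).

*Spacelike configurations.* Let $z$ have no timelike separations. Let $\mathcal B$ be a product of coordinate balls of fixed radius around the $z_a$. For small $\varepsilon$, all preimages of $z$ lie in $\mathcal B$.

Suppose $a\leftarrow b$ at some $\hat z\in\mathcal B$. In the rest frame of $z_a$, the vector $\hat u_b$ is bounded, and the separation of the events of $z_b$ and $z_a$ is $L\hat u_b+O(1)$ for some $L$. As this is not timelike, $L$ is bounded. Thus $d(z_a,z_b)\le R$ for a fixed $R$.

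It follows that $\Phi-\mathrm{id}$ is $O(\varepsilon)$ in the $C^1$ norm on $\mathcal B$. By the contraction principle, $z$ has exactly one preimage, which depends smoothly on $z$. We obtain the fields on all of $\mathcal S$.

For $\Gamma$, we discard the solutions with two parallel lines $\ell_a$ or with two intersecting world lines. The rest is open, since for nonparallel lines an intersection can occur only in a locally bounded range of parameters. The discarded set has measure zero, since contact at a given time has codimension three.

Property (H1) holds by construction. At equal times and bounded speeds, a sufficiently large spatial distance implies $d(z_a,z_b)>R$. There is then no arrow between $a$ and $b$ on $\mathcal B$. So $\Phi$, its inverse and the accelerations split exactly over distant groups. The accelerations are also bounded, which gives (H2) and (H3). For two particles, $x_1(s)$ follows $\ell_1$ for large $|s|$ and leaves it where $f\,y_{12}\ne0$. The pair force is therefore nonzero.

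*At most three particles.* Take any $z\in Z^n$ and any directed cycle of arrows. It has length two or three, so all its relative rapidities lie in $[2,3]$.

Its four-velocities are linearly independent. For three of them, dependence would place them on a geodesic of $H$, so that one rapidity would be the sum of the other two. This is impossible in $[2,3]$. By compactness, the independence is uniform in the rest frame of one of the particles.

Each arrow gives $p_a-p_b=L_bu_b+O(1)$. Summing around the cycle yields $\sum L_bu_b=O(1)$, so all the $L_b$ are bounded. Distances $d(z_a,z_b)$ are therefore uniformly bounded within each strongly connected component of the graph of arrows.

Ordered by these components, the Jacobian of $\Phi$ is block triangular, with diagonal blocks $1+O(\varepsilon)$. Thus $\Phi$ is a local diffeomorphism everywhere. It is proper, because it moves points by a bounded distance. Since $Z^n$ is simply connected, $\Phi$ is a diffeomorphism. The fields are complete because $|dx_a/ds|$ is bounded above and below. ∎

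For $n\ge4$, Proposition IV shows that these same models cannot be extended to all of $Z^n$, however small the nonzero coupling.

## 6. Conclusion

Covariant phase averages are conserved under weaker assumptions than those of [4]. Predictivity is needed only on spacelike configurations, the invariant volume comes for free, and the reduced distributions obey exact equations. The restriction of the domain cannot be avoided. Data at unrelated times are compatible with a pair force for two or three identical particles, but never for four or more.

Some limits should be stated. The invariant volumes of Proposition I are not unique and need not be Poincaré invariant. The entropy, though conserved, depends on which one is chosen. Proposition IV is proved for identical particles, and the bound $4(k-1)$ is shown to be optimal only for $k=2$. The models of Section 5 bend the world lines but have trivial scattering. We have not addressed equilibrium or the thermodynamic limit.

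## Appendix A

We prove Lemma 4. The unit ball of velocities is the Klein model of hyperbolic space. Its distance is the relative rapidity, and Lorentz transformations map straight chords to straight chords.

The rapidities between the two sides at an early vertex and at a late vertex satisfy
$$\sinh\frac{\chi^+}2=\frac{q}{\sqrt{1-p^2-q^2}},\qquad\sinh\frac{\chi^-}2=\frac{p}{\sqrt{1-p^2-q^2}} .\tag{A.1}$$
The map $(p,q)\mapsto(\chi^+,\chi^-)$ is a diffeomorphism from the open quarter disc onto $(0,\infty)^2$. Each model therefore determines $p,q$ through the rapidities between $v_1^\pm$ and $v_2^\pm$.

Along the sequence of Lemma 3, the side velocities tend to the corners of a square. Passing to a subsequence, the line through $v_1^\pm$ and $v_1(0)$ tends to a line $L^\pm$ through $\bar v_1$. Write $L^V=L^+$ or $L^-$ according as $V$ is early or late.

Consider first the limiting diagram. Choose $\bar\Lambda_V$ taking $(\bar v_1,\bar v_2)$ to the prescribed corners. It is determined up to a rotation about their chord, so four angles are free. For $c\ge3$, attach at $V$ a *spectator* segment with velocity $\bar\Lambda_V\bar v_c$. As the angle at $V$ varies, this velocity describes a nondegenerate ellipse, because $\bar v_c$ is off the chord. We claim that two conditions hold for almost all angles.

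*(G1) A spectator meets the other segments only at its own vertex.*

Segments through the same vertex have distinct velocities. A line through $V$ can meet a given line not through $V$ only if its velocity lies on a certain straight line. This excludes at most two angles at $V$. Apply this first to the sides not containing $V$. The spectators then avoid all the other vertices, so the same argument applies to two spectators from different vertices. Fubini's theorem gives the claim.

*(G2) If a side has role 1 at $V$ and role 2 at $V'$, the line $\bar\Lambda_VL^V$ contains none of the points $\bar\Lambda_{V'}\bar v_c$ with $c\ne2$.*

Suppose first that $L^V$ is the line through $\bar v_1$ and $\bar v_2$. Its image then contains one edge of the square. The point with $c=1$ is a corner off that edge, and each point with $c\ge3$ lies on the line for at most two angles at $V'$.

Otherwise, $\bar\Lambda_VL^V$ turns about the chord at $V$, which it meets only at $\bar\Lambda_V\bar v_1$. It passes through any other given point for at most two angles at $V$. The points in question differ from $\bar\Lambda_V\bar v_1=\bar\Lambda_{V'}\bar v_2$. Again Fubini's theorem applies.

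Fix angles satisfying both conditions. For the models of the sequence, choose $\Lambda_V\to\bar\Lambda_V$ taking $(v_1^V,v_2^V)$ to the exact side velocities. Both (D1) and (D2) converge to the limiting diagram. Segments that are disjoint in the limit are eventually disjoint. Segments attached to the same vertex have distinct velocities and meet only there. This settles (D1).

In (D2) one case remains. The segment $(V,1)$ tends to a side $VV'$, and might meet a segment $(V',c)$. If it did, the velocity $\Lambda_Vv_1^V$ of that side would be a convex combination of $\Lambda_Vv_1(0)$ and $\Lambda_{V'}v_c(0)$. Since $v_1(0)\ne v_1^V$, the point $\Lambda_{V'}v_c(0)$ would lie on the line through the other two. If this happened for infinitely many models, the limit would contradict (G2). Every sufficiently advanced model of the sequence therefore has the required properties. ∎

## Appendix B

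We show that the limit $M_\infty$ of (4.2) has full rank at $\lambda_0$.

A particle that does not follow a side has a free pair $(P_a,w_a)$ at one end at least. This pair controls its six components of $M_\infty$ and affects no others. It is therefore enough to consider the four sides.

For a side from an early vertex $V$ to a late vertex $V'$, let $w$ and $w'$ be the asymptotic velocities supplied by the models at its two ends. Put $w_0=V'-V$. Its components of $M_\infty$ are
$$\tfrac12(w-w_0)+\tfrac12(w'-w_0),\qquad(w-w_0)-(w'-w_0).$$
We may replace them by $w-w_0$ and $w'-w_0$, and group these by vertex.

The Lorentz group is transitive on pairs of velocities with a given relative rapidity. Varying $\Lambda_V$ thus spans, in the six components belonging to $V$, the hyperplane tangent to a level set of the rapidity. It remains to check that the four rapidities $\chi_V$ between adjacent sides have independent differentials as functions of the vertex positions.

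Take $A,C=(\pm p,0,0)$ and $B,D=(r_1,r_2\pm q,0)$. The rapidity between the velocities $(h,y\pm q,0)$ is
$$g(h,y,q)=\operatorname{artanh}\frac{y+q}{\sqrt{1-h^2}}-\operatorname{artanh}\frac{y-q}{\sqrt{1-h^2}} .$$
Hence
$$\chi_A=g(r_1-p,r_2,q),\qquad\chi_C=g(r_1+p,r_2,q),$$
$$\chi_B=g(r_2+q,r_1,p),\qquad\chi_D=g(r_2-q,r_1,p).$$
The function $g$ is even in $h$, and $\partial_hg(h,0,q)>0$ for $h>0$. At $r_1=r_2=0$ we obtain
$$d(\chi_C-\chi_A)=2\,\partial_hg(p,0,q)\,dr_1,\qquad d(\chi_B-\chi_D)=2\,\partial_hg(q,0,p)\,dr_2 .$$
By (A.1), the differentials $d\chi_A$ and $d\chi_B$ are independent in the directions $p,q$. The four differentials are therefore independent, and $M_\infty$ has rank $6n$. ∎

## References

[1] R. HAKIM, J. Math. Phys. **8**, 1315 (1967).

[2] Ph. DROZ-VINCENT, Physica Scripta **2**, 129 (1970); Rep. Math. Phys. **8**, 79 (1975).

[3] R. LAPIEDRA and E. SANTOS, Phys. Rev. D **23**, 2181 (1981).

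[4] Ph. DROZ-VINCENT, *Direct Interactions in Relativistic Statistical Mechanics*, arXiv:hep-th/9612124 (1996).

[5] C. TIAN, *Manifestly covariant classical correlation dynamics I, II*, arXiv:0901.1425 and arXiv:0905.4796.

[6] D. ALBA, H. W. CRATER and L. LUSANNA, arXiv:1202.4667.

[7] S. PETRAT and R. TUMULKA, *Multi-Time Equations, Classical and Quantum*, arXiv:1309.1103.

[8] D. G. CURRIE, T. F. JORDAN and E. C. G. SUDARSHAN, Rev. Mod. Phys. **35**, 350 (1963); H. LEUTWYLER, Nuovo Cim. **37**, 556 (1965).

[9] A. P. BALACHANDRAN *et al.*, Phys. Rev. D **26**, 3492 (1982).

[10] J. SAMUEL, Phys. Rev. D **26**, 3482 (1982).

[11] S. PETRAT and R. TUMULKA, *Multi-Time Schrödinger Equations Cannot Contain Interaction Potentials*, arXiv:1308.1065. See also D.-A. DECKERT and L. NICKEL, arXiv:1603.02538.

[12] F. ECHEVERRIA, G. KLINKHAMMER and K. S. THORNE, Phys. Rev. D **44**, 1077 (1991).

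[13] D. RUELLE and D. SULLIVAN, Topology **14**, 319 (1975).

[14] R. ARENS, in *Relativistic Action at a Distance: Classical and Quantum Aspects*, edited by J. Llosa, Lecture Notes in Physics 162, Springer (1982); Ph. DROZ-VINCENT, C. R. Acad. Sc. Paris **299** II, 139 (1984).
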